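\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the complete boundedness of heat semigroups on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mei and de la Salle showed that the multiplier $\lambda_g\mapsto e^{-z|g|^r}\lambda_g$ on the von Neumann algebra of a hyperbolic group has completely bounded norm at most $C(1+|\tan(\arg z)|)^{3/2}(1+r)$. We give a short self-contained proof. A factorization of the level sets of the Gromov product, read off from the four-point inequality, takes the place of Ozawa's construction. The fundamental theorem of calculus takes the place of Peller's theorem and of all Fourier analysis. We also note that the exponent $3/2$ is optimal.
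\end{abstract}

\section{Introduction}

On the circle, the multipliers $e^{ik\theta}\mapsto e^{-t|k|^r}e^{ik\theta}$ are bounded on $L^\infty$ uniformly in $t>0$, whatever the exponent $r>0$. They include the Poisson semigroup ($r=1$) and the heat semigroup ($r=2$). For a group $\Gamma$ with the word length $|\cdot|$ of a finite generating set, the corresponding maps on the von Neumann algebra $\cL(\Gamma)$ are
\[ S_z^r\colon \lambda_g\mapsto e^{-z|g|^r}\lambda_g,\qquad r>0,\quad \re z>0 .\]
On free groups $S_t^1$ is completely positive, by a theorem of Haagerup \cite{H79}. Positivity is lost when $r>1$, but Mei and de la Salle \cite{MS17} proved that the completely bounded (c.b.) norms remain bounded in $t$, and that this holds on every hyperbolic group.

Their proof runs as follows. A construction of Ozawa \cite[Proposition 10]{O08}, based on geodesic rays to a boundary point, bounds the c.b.\ norm by the trace norm of a Hankel matrix, as in the criteria of Haagerup--Steenstrup--Szwarc \cite{HSS10} and Wysocza\'nski \cite{W95}. Peller's theorem \cite{P80} converts this trace norm into a Besov norm. The Besov norm is then estimated one dyadic block at a time, the blocks are summed, and differences are compared with derivatives. For one compactly supported cutoff, Mei and Vargas-Loaiza \cite{MV26} recently replaced Peller's theorem by a direct Fourier computation; on hyperbolic groups they still rely on Ozawa's construction, through \cite{MS17}.

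The proof given here uses none of these tools. Fix a vertex $o$ in a connected graph with distance $d$, and write
\[ |x|=d(o,x),\qquad (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).\]
Our starting point is that, for a smooth function $f$ vanishing at infinity,
\begin{equation}\label{eq:layers}
 f(d(x,y))=-2\int_{\R} 1_{\{t\le (x|y)\}}\; f'\big((|x|-t)+(|y|-t)\big)\,dt .
\end{equation}
We write each of the two factors under the integral as an inner product. The first one is the subject of the following statement.

\begin{thm}\label{thm:gromov}
Let $X$ be a hyperbolic graph of bounded degree. There are a constant $\kappa$, a Hilbert space $\cH$ and vectors $\xi_m(x),\eta_m(x)\in\cH$ \textup{(}$m\in\Z$, $x\in X$\textup{)} of norm at most $\sqrt\kappa$ such that
\[ \langle \xi_m(x),\eta_m(y)\rangle=1_{\{m\le 2(x|y)\}}\qquad\text{for all }m,x,y.\]
\end{thm}

The second factor is handled by one explicit formula, \eqref{eq:ftc} below. In the next two statements $\Gamma$ is a hyperbolic group with a fixed finite generating set, and $\kappa$ is the constant of Theorem \ref{thm:gromov} for its Cayley graph.

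\begin{thm}\label{thm:smooth}
Let $f\colon[0,\infty)\to\C$ be continuous, of class $C^2$ on $(0,\infty)$, and such that $f$ and $f'$ tend to $0$ at infinity. Let $0<\alpha\le\frac12$ and $\mu>0$, and assume that
\[ I=\int_0^\infty (u^{1+\alpha}+u^{1-\alpha})\big(\mu|f'(u)|+u|f''(u)|\big)^2du<\infty .\]
Then for every $\tau>0$ the multiplier $\lambda_g\mapsto f(\tau|g|)\lambda_g$ has c.b.\ norm at most $\kappa\sqrt{8I/(\alpha\mu)}$ on $\cL(\Gamma)$.
\end{thm}

Computing one integral then gives the main result of \cite{MS17} (Theorem 1.3 there).

\begin{thm}[Mei--de la Salle]\label{thm:main}
For all $r>0$ and all $z\in\C$ with $\re z>0$, the map $S_z^r$ is completely bounded on $\cL(\Gamma)$, and
\[ \|S_z^r\|_{cb}< 11\,\kappa\,(1+|\tan(\arg z)|)^{3/2}(1+r).\]
\end{thm}

Several ideas are borrowed. Detecting distances by intersections of sets of bounded size, and turning such intersections into inner products by inclusion--exclusion, is due to Ozawa \cite{O08}. Our sets are different: they are intersections of two balls, and a single pair of them decides each level of the Gromov product. This removes the need for rays, for Ozawa's correction of multiple counting, and for orthogonality relations. On trees, the decomposition along the levels of the Gromov product is used in \cite{GPPW26} to study multipliers of Schatten classes. Tensoring geometric vectors with a Hilbert--Schmidt factorization of a Hankel kernel is the method of \cite{HSS10,MS17}, and the weights in Theorem \ref{thm:smooth} are those of \cite[Theorem 3.1]{MS17}. Finally, factoring a differentiable kernel through a Volterra operator is a classical way of proving that it is of trace class (see \cite[Chapter III]{GK69}), and \eqref{eq:ftc} is a weighted instance of it.

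Theorem \ref{thm:gromov} is proved in Section \ref{sec:graphs}, and Theorems \ref{thm:smooth} and \ref{thm:main} in Section \ref{sec:cb}. Section \ref{sec:remarks}, which is not needed for these proofs, recovers the Hankel criterion of \cite{MS17} and shows that the exponent $3/2$ cannot be lowered.

\medskip
{\bf Notation:} Inner products are linear in the first variable, $(e_s)_{s\in S}$ is the canonical basis of $\ell^2(S)$, and $\|\cdot\|_{S^1}$ is the trace norm. A graph is connected and is identified with its vertex set. On a Cayley graph, $o$ is the identity and $d(x,y)=|y^{-1}x|$.

\section{The Gromov product on hyperbolic graphs}\label{sec:graphs}

\subsection{Reminders on multipliers and hyperbolicity}

We need only the easy half of the description of c.b.\ multipliers in \cite{BF84}, and we include its proof.

\begin{lemma}\label{lem:cb}
Let $\Gamma$ be a discrete group and $\phi\colon\Gamma\to\C$. Suppose that $\phi(y^{-1}x)=\langle P(x),Q(y)\rangle$ for bounded maps $P,Q$ from $\Gamma$ to a Hilbert space. Then $\lambda_g\mapsto\phi(g)\lambda_g$ extends to a normal map on $\cL(\Gamma)$ of c.b.\ norm at most $\sup_x\|P(x)\|\,\sup_y\|Q(y)\|$.
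\end{lemma}

\begin{proof}
The operators $V_P\colon e_x\mapsto e_x\otimes P(x^{-1})$ and $V_Q\colon e_y\mapsto e_y\otimes Q(y^{-1})$ have norms $\sup\|P\|$ and $\sup\|Q\|$, and
\[ \langle(\lambda_g\otimes1)V_Pe_x,V_Qe_y\rangle=1_{\{y=gx\}}\,\phi(yx^{-1})=\phi(g)\langle\lambda_ge_x,e_y\rangle .\]
So $T\mapsto V_Q^*(T\otimes 1)V_P$ is the required map.
\end{proof}

We use Gromov's definition of hyperbolicity, the four-point inequality, which is equivalent to the definition by thin triangles \cite[Proposition III.H.1.22]{BH99}. Taking $o$ as one of the four points, it provides an integer $\delta\ge0$ such that
\begin{equation}\label{eq:four}
 d(x,y)+|w|\le\max\{d(x,w)+|y|,\ d(y,w)+|x|\}+\delta\qquad(x,y,w\in X).
\end{equation}
Note also that $2(x|y)$ is an integer and that $0\le(x|y)\le\min\{|x|,|y|\}$.

\subsection{Level sets of the Gromov product}

In a tree, $(x|y)\ge j$ holds exactly when $x$ and $y$ have a common ancestor at distance $j$ from $o$. In a hyperbolic graph the ancestor can be replaced by a set of bounded size, and the equivalence remains exact. Let $X$ be as in Theorem \ref{thm:gromov}, and let $N$ be the largest cardinality of a closed ball of radius $3\delta+1$.

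\begin{lemma}\label{lem:sets}
For every $m\in\Z$ there are sets $A_m(x),B_m(x)\subset X$ \textup{(}$x\in X$\textup{)}, each with at most $N$ elements, such that
\[ m\le2(x|y)\iff A_m(x)\cap B_m(y)\ne\emptyset .\]
\end{lemma}

\begin{proof}
For $m\le0$, let all the sets be $\{o\}$. For $m>0$, put $i=\lfloor m/2\rfloor$, $j=\lceil m/2\rceil$ and
\begin{align*}
 A_m(x)&=\{w:\ |w|\le j+2\delta,\ \ d(x,w)\le|x|-i\},\\
 B_m(y)&=\{w:\ |w|\le j+2\delta,\ \ d(y,w)\le|y|-j\}.
\end{align*}
If $v,w\in A_m(x)$, then \eqref{eq:four} for the triple $(v,w,x)$ gives
\[ d(v,w)+|x|\le(|x|-i)+(j+2\delta)+\delta .\]
So $A_m(x)$ has diameter at most $3\delta+1$, hence at most $N$ elements. The same holds for its subset $B_m(x)$.

If $A_m(x)$ meets $B_m(y)$, the triangle inequality gives $d(x,y)\le|x|+|y|-m$, that is, $m\le2(x|y)$.

Conversely, let $m\le2(x|y)$. Then $|x|-i$ and $|y|-j$ are nonnegative integers whose sum is at least $d(x,y)$. Hence some vertex $w$ on a geodesic from $x$ to $y$ satisfies $d(x,w)\le|x|-i$ and $d(y,w)\le|y|-j$. If $|w|\le j+2\delta$, then $w$ lies in both sets. Otherwise, let $v$ be the vertex with $|v|=j+\delta$ on a geodesic from $o$ to $w$. Since $d(v,w)=|w|-j-\delta$, inequality \eqref{eq:four} for the triple $(x,v,w)$ gives
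\[ d(x,v)\le\max\{d(x,w)+j+2\delta-|w|,\ |x|-j\}\le|x|-i .\]
In the same way $d(y,v)\le|y|-j$. So $v$ lies in both sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gromov}]
Let $\cH$ have an orthonormal basis $(e_F)$ indexed by the nonempty finite subsets of $X$. As in \cite[Lemma 4]{O08}, put
\[ \xi_m(x)=\sum_{\emptyset\ne F\subset A_m(x)}e_F,\qquad
   \eta_m(y)=\sum_{\emptyset\ne F\subset B_m(y)}(-1)^{\#F+1}e_F .\]
Their squared norms are at most $\kappa=2^N$. By the binomial formula, their inner product is $1$ if $A_m(x)$ meets $B_m(y)$, and $0$ otherwise.
\end{proof}

\section{Complete boundedness of $S_z^r$}\label{sec:cb}

We first apply Theorem \ref{thm:smooth} to the semigroups, and prove it afterwards.

\subsection{Application to the heat semigroups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\zeta=z/\re z$ and $K=|\zeta|$, so that $\re\zeta=1$ and $1\le K\le1+|\tan(\arg z)|$. We apply Theorem \ref{thm:smooth} with
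\[ f(u)=e^{-\zeta u^r},\qquad\tau=(\re z)^{1/r},\qquad\mu=K(1+r),\qquad\alpha=\frac r{2(1+r)} .\]
Then $f(\tau|g|)=e^{-z|g|^r}$. In the variable $s=u^r$,
\[ u|f'(u)|=Krse^{-s},\qquad u|f''(u)|=|r-1-\zeta rs|\,|f'(u)|\le\mu(1+s)|f'(u)| .\]
Moreover $du/u=ds/(rs)$, and $u^\alpha+u^{-\alpha}\le s+s^{-1}$ because $\alpha\le r$. Hence
\[ I\le\mu^2K^2r\int_0^\infty(1+s^2)(2+s)^2e^{-2s}\,ds=\tfrac{13}2\,\mu^2K^2r .\]
It follows that $\|S_z^r\|_{cb}^2\le 8\kappa^2I/(\alpha\mu)\le104\,\kappa^2K^3(1+r)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

Let $W(v)=v^\alpha+v^{-\alpha}$. For $a,b,v>0$, define
\[ p(a,v)=\frac{(a/v)^\mu}{v\sqrt{W(v)}}\,1_{\{v>a\}},\qquad
   q(b,v)=\sqrt{W(v)}\,\big(vf''(v+b)-\mu f'(v+b)\big),\]
and extend both functions by $0$ when the first variable is $\le0$. For $v>a$, the product $p(a,v)q(b,v)$ is the derivative of $v\mapsto(a/v)^\mu f'(v+b)$. Therefore
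\begin{equation}\label{eq:ftc}
 \int_0^\infty p(a,v)\,q(b,v)\,dv=-f'(a+b)\qquad(a,b>0).
\end{equation}

Both $p$ and $q$ are square integrable on $\R\times(0,\infty)$. For $p$, integrating first in $a$ gives
\[ \|p\|_2^2=\frac1{2\mu+1}\int_0^\infty\frac{dv}{vW(v)}=\frac{\pi}{2\alpha(2\mu+1)}\le\frac1{\alpha\mu} .\]
For $q$, put $u=v+b$. Since $v\le u$ and $\int_0^uW\le2(u^{1+\alpha}+u^{1-\alpha})$,
\[ \|q\|_2^2\le\int_0^\infty\Big(\int_0^uW(v)\,dv\Big)\big(\mu|f'(u)|+u|f''(u)|\big)^2du\le2I .\]

Now take the vectors of Theorem \ref{thm:gromov} for the Cayley graph of $\Gamma$, and define $P(x),Q(y)\in L^2(\R\times(0,\infty);\cH)$ by
\begin{align*}
 P(x)(t,v)&=\sqrt{2\tau}\;p\big(\tau(|x|-t),v\big)\,\xi_{\lceil2t\rceil}(x),\\
 Q(y)(t,v)&=\sqrt{2\tau}\;\overline{q\big(\tau(|y|-t),v\big)}\,\eta_{\lceil2t\rceil}(y).
\end{align*}
A change of variable in $t$ gives $\|P(x)\|^2\le2\kappa\|p\|_2^2$ and $\|Q(y)\|^2\le2\kappa\|q\|_2^2$. In particular the double integral defining $\langle P(x),Q(y)\rangle$ converges absolutely.

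We have $\langle\xi_{\lceil2t\rceil}(x),\eta_{\lceil2t\rceil}(y)\rangle=1_{\{t\le(x|y)\}}$, and for $t<(x|y)$ both $|x|-t$ and $|y|-t$ are positive. So \eqref{eq:ftc} applies to the integral in $v$, and we arrive at \eqref{eq:layers}, rescaled by $\tau$:
\begin{align*}
 \langle P(x),Q(y)\rangle&=-2\tau\int_{-\infty}^{(x|y)}f'\big(\tau(|x|+|y|-2t)\big)\,dt\\
 &=-\int_{\tau d(x,y)}^\infty f'(u)\,du=f(\tau|y^{-1}x|).
\end{align*}
By Lemma \ref{lem:cb}, the c.b.\ norm is at most $2\kappa\|p\|_2\|q\|_2\le\kappa\sqrt{8I/(\alpha\mu)}$. \qed

\section{Two complements}\label{sec:remarks}

\begin{rem}[The Hankel criterion]
Theorem \ref{thm:gromov} also yields \cite[Theorem 1.2]{MS17}. Let $\phi\colon\{0,1,\dots\}\to\C$ be such that $H=(\phi(j+k)-\phi(j+k+1))_{j,k\ge0}$ is of trace class. Write $H_{jk}=\langle p_j,q_k\rangle$ with $\sum\|p_j\|^2=\sum\|q_k\|^2=\|H\|_{S^1}$, and set $p_j=q_j=0$ for $j<0$. The vectors
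\[ P(x)=\bigoplus_{m\in\Z}p_{|x|-\lfloor m/2\rfloor}\otimes\xi_m(x),\qquad
   Q(y)=\bigoplus_{m\in\Z}q_{|y|-\lceil m/2\rceil}\otimes\eta_m(y)\]
have squared norms at most $2\kappa\|H\|_{S^1}$, and
\[ \langle P(x),Q(y)\rangle=\sum_{n\ge d(x,y)}\big(\phi(n)-\phi(n+1)\big).\]
Thus $\phi$ has a limit at infinity, and $\phi(d(x,y))$ is a Schur multiplier on $X$ of norm at most $2\kappa\|H\|_{S^1}+|\lim\phi|$.
\end{rem}

\begin{rem}[The exponent $3/2$ is optimal]
It is shown in \cite{MS17} that the order $r$ in Theorem \ref{thm:main} is sharp, and suggested that the dependence on $\arg z$ is not. In fact the exponent $3/2$ is attained for $r=2$ on the free group $\mathbb F_2$ with its standard generators. Here we quote one result: by the norm formula of \cite[Theorem 1.2]{HSS10} together with \cite{BF84}, there is an absolute constant $c>0$ such that every multiplier $\lambda_g\mapsto\phi(|g|)\lambda_g$ on $\cL(\mathbb F_2)$ has c.b.\ norm at least $c\|G\|_{S^1}$, where $G=(\phi(j+k)-\phi(j+k+2))_{j,k\ge0}$.

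Let $n\ge3$, $z=n^{-2}+i\pi/n$ and $\phi(l)=e^{-zl^2}$, so that $\tan(\arg z)=\pi n$. The matrix $U=(e^{i\pi(j+k)^2/n})_{0\le j,k<n}$ is the Fourier matrix $(e^{2i\pi jk/n})$ multiplied on both sides by diagonal unitaries, so $\|U\|=\sqrt n$. For $l=j+k\le2n-2$,
\[ \re(G_{jk}U_{jk})=e^{-l^2/n^2}-e^{-(l+2)^2/n^2}\cos\tfrac{4\pi(l+1)}n\ \ge\ e^{-4}\Big(1-\cos\tfrac{4\pi(l+1)}n\Big).\]
The cosines sum to zero over $0\le j,k<n$, whence $\sqrt n\,\|G\|_{S^1}\ge e^{-4}n^2$. Therefore $\|S_z^2\|_{cb}\ge c\,e^{-4}\pi^{-3/2}\,(\tan(\arg z))^{3/2}$ for these values of $z$.
\end{rem}

\end{document}
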